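\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Bi-infinite geodesics with varying parameters]
{On bi-infinite geodesics in last-passage percolation with varying parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the existence of non-trivial bi-infinite geodesics in directed last-passage percolation with exponential weights of rates $a_i+b_j$, assuming only that the means are bounded. For the rates $(1+|i|)^\alpha+(1+|j|)^\alpha$, the number of such geodesics that cross all rows and columns is zero if $0\le\alpha\le 1/3$, uncountable if $1/3<\alpha\le 1/2$, and one if $\alpha>1/2$.
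\end{abstract}

\maketitle

\section{Introduction and results}

Attach to the sites of $\ZZ^2$ independent weights $w(i,j)$ with
\begin{equation}
\PP[w(i,j)>x]=e^{-(a_i+b_j)x},\qquad x\ge0,
\end{equation}
where $(a_i)$ and $(b_j)$ are doubly infinite real sequences. Our only assumption is that the means are bounded, $\inf a_i+\inf b_j>0$. After moving a constant from one sequence to the other and changing the unit, we may and will assume that
\begin{equation}
a_i\ge1,\qquad b_j\ge1 .
\end{equation}
For sites $p\le q$, in the coordinatewise order, put
\begin{equation}
G(p,q)=\max_\pi\sum_{x\in\pi}w(x),
\end{equation}
where $\pi$ runs through the up/right paths from $p$ to $q$. The maximizing path $\pi(p,q)$ is almost surely unique and is called a geodesic. A \emph{bigeodesic} is a doubly infinite up/right path all of whose finite pieces are geodesics. Horizontal and vertical lines are always bigeodesics, and we call them \emph{trivial}. A bigeodesic is \emph{proper} if it meets every row and every column.

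The question whether bigeodesics exist goes back to Furstenberg, see \cite{Ke}. For constant parameters, Basu, Hoffman and Sly \cite{BHS} and Bal\'azs, Busani and Sepp\"al\"ainen \cite{BBS} proved that there are only trivial ones. Geometric weights are treated in \cite{GJR}, and the recent preprint \cite{OA} excludes bigeodesics in planar first-passage percolation with a general continuous distribution, under a moment condition. In all these papers the weights are identically distributed. On hyperbolic graphs bigeodesics do exist, \cite{BT}. When $a_i$ and $b_j$ vary, the limit shape can have flat pieces, \cite{Em}, and Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS2} showed that semi-infinite geodesics then behave very differently from those of the homogeneous model. For general sequences there need not be a limit shape at all. As far as we know, the bigeodesic problem for varying parameters has remained open. We solve it here.

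The idea comes from Johansson's paper \cite{Jo} on the distribution of $G$ when $a_k=b_k=k^\alpha$, $k\ge1$. The correlation kernel studied there is built from products of the form
\begin{equation}\label{F}
F_{v,q}(z)=\prod_{v_1<i\le q_1}\Big(1+\frac z{a_i}\Big)\prod_{v_2<j\le q_2}\Big(1-\frac z{b_j}\Big)^{-1}.
\end{equation}
With the same ranges of $i$ and $j$, set
\begin{equation}\label{u}
u_{v,q}(z)=\sum_i\frac1{(a_i+z)^{2}}-\sum_j\frac1{(b_j-z)^{2}},\qquad
T_{v,q}=\sum_i\frac1{a_i^{3}}+\sum_j\frac1{b_j^{3}}.
\end{equation}
Then $u=-(\log F)''$ and $\log F(z)=cz-u(0)z^2/2+Tz^3/3+\cdots$. Johansson's observation is that the limit is decided by how many of these terms have to be removed to leave a convergent canonical product. If $\alpha>1/2$, the linear term is enough. If $1/3<\alpha\le1/2$, the quadratic term is also needed, and its coefficient can be held fixed by moving the endpoint. If $\alpha\le1/3$, the cubic term diverges and the Airy process appears.

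Here is a heuristic reason why the same alternatives should govern geodesics. Think of $u(0)$ as a transversal coordinate and of $T$ as time, so that a geodesic wanders by about $T^{2/3}$. If time is infinite in both directions, a long geodesic should miss any fixed finite set. If the cubic series converges in one direction, the lattice ends there in a line at finite distance, and a geodesic can be aimed at each point of that line. If the quadratic series converge as well, the line shrinks to a point.

Define the six series
\begin{equation}\label{six}
A^\pm=\sum_{\pm i>0}\frac1{a_i^{2}},\qquad B^\pm=\sum_{\pm j>0}\frac1{b_j^{2}},\qquad
T^\pm=\sum_{\pm k>0}\Big(\frac1{a_k^{3}}+\frac1{b_k^{3}}\Big).
\end{equation}

\begin{theorem}\label{thm1}
If all six series in \eqref{six} diverge, then almost surely every bigeodesic is trivial. If at least one of them converges, then almost surely there is a non-trivial bigeodesic.
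\end{theorem}

We can also count the proper bigeodesics. Let the signs $+$ and $-$ refer to the \emph{upper} and the \emph{lower end} of the lattice. We say that an end has \emph{type 1} if $A+B<\infty$, \emph{type 2} if $A=B=\infty$ and $T<\infty$, and \emph{type 3} if $A=B=T=\infty$. In the remaining case exactly one of $A$ and $B$ is finite, and we call the end \emph{mixed}.

\begin{theorem}\label{thm2}
The following holds almost surely.

a) If both ends have type 1, there is exactly one proper bigeodesic.

b) If neither end is mixed, and the pair of types is neither $(1,1)$ nor $(3,3)$, there are uncountably many proper bigeodesics.

c) If both ends have type 3, or if some end is mixed, there is no proper bigeodesic.
\end{theorem}

Theorem \ref{thm2} is proved in section \ref{s2} and theorem \ref{thm1} in section \ref{s3}. We do not treat unbounded means.

\begin{remark}
For $a_k=b_k=(1+|k|)^\alpha$ the cases a), b) and c) are $\alpha>1/2$, $1/3<\alpha\le1/2$ and $0\le\alpha\le1/3$. Thus the number of proper bigeodesics is not monotone in the rate of decay. All six series diverge whenever neither sequence tends to infinity in either direction. Hence theorem \ref{thm1} contains the non-existence theorem of \cite{BHS,BBS}, and extends it to all bounded sequences and to almost every realization of stationary random sequences, including those whose limit shape has flat pieces.
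\end{remark}

We do not use the correlation kernel. The product \eqref{F} enters through an identity of Rains \cite{Ra}, which was turned into a bound on geodesics in \cite{EJS1}. Lemma \ref{exit} is that argument with varying parameters. The stationary model is from \cite{BCS,Em}. The reduction of the non-existence problem to two independent random walks is the idea of \cite{BBS}, and lemma \ref{indep} is a version of a queueing argument from \cite{FS,BBS}; see also \cite{BEMSS}. Lemma \ref{column} is close to the thin rectangle construction in \cite{EJS2}. We include proofs of these tools in the form in which we need them.

\section{Proofs}

\subsection{Models with boundary weights}\label{s1}

Write $x<y$ if both coordinates of $x$ are smaller than those of $y$, and let $e_1,e_2$ be the unit vectors. Our class of models is invariant under translations, under transposition, which exchanges $a$ and $b$, and under the reflection $\rho(i,j)=(-i,1-j)$, which exchanges the two ends. All probability spaces are taken to be complete.

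An up/right path passes \emph{below} $v$ if it contains a site $x$ with $x_1>v_1$, $x_2\le v_2$. It passes \emph{above} $v$ if it contains a site with $x_1\le v_1$, $x_2>v_2$. No path does both, and a path from a site $\le v$ to a site $>v$ does one of the two.

Call $z$ \emph{admissible} for $(o,q)$ if $a_i+z>0$ for $o_1<i\le q_1$ and $b_j-z>0$ for $o_2<j\le q_2$. For admissible $s$ and $t$, the model with \emph{corner} $o$ is defined on the rectangle $o\le x\le q$ as follows. The sites $x>o$ keep their weights and $o$ has weight $0$. The sites $(i,o_2)$ and $(o_1,j)$ get new independent exponential weights with rates $a_i+s$ and $b_j-t$ respectively. Let $G^{s,t}(x)$ be the last-passage time from $o$ to $x$. When $s=t=z$ the model is called \emph{stationary}. We then write $G^z(x)$ for the passage time, $\pi^z(x)$ for the maximizing path, and
\[
I^z(x)=G^z(x)-G^z(x-e_1),\qquad J^z(x)=G^z(x)-G^z(x-e_2).
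\]
For a site $p$ we define $I^p$ and $J^p$ in the same way from $G(p,\cdot)$.

Let $x>o$, $I=I^z(x-e_2)$ and $J=J^z(x-e_1)$. Then
\begin{equation}\label{local}
I^z(x)=w(x)+(I-J)^+,\qquad J^z(x)=w(x)+(J-I)^+,
\end{equation}
and we put $\tilde w(x)=\min(I,J)$. Suppose that $I,J,w(x)$ are independent exponential variables and that the third rate is the sum of the first two. Then $(I^z(x),J^z(x),\tilde w(x))$ has the same law as $(I,J,w(x))$, because $\min(I,J)$ is independent of $I-J$ and is distributed as $w(x)$.

Applying this to one site at a time gives the \emph{Burke property}. Take a down/right path between the upper left and lower right corners of the rectangle. The increments along it, the $\tilde w(x)$ on or below it, and the $w(x)$ above it are all independent. The increments $I^z(i,j)$ and $J^z(i,j)$ are exponential with rates $a_i+z$ and $b_j-z$.

\begin{lemma}\label{exit}
Let $o\le v<q$. The probability $P_z(v,q)$ that $\pi^z(q)$ passes below $v$ does not depend on $o$. Let $\lambda>0$ and $\zeta\ne z$. Provided that $z-2\lambda$, $z+2\lambda$ and $\zeta$, respectively, are admissible for $(v,q)$, we have
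\begin{align}
P_z(v,q)^2&\le
\frac{\prod_{v_2<j\le q_2}\big(1-\lambda^2/(b_j-z+\lambda)^2\big)}
{\prod_{v_1<i\le q_1}\big(1-\lambda^2/(a_i+z-\lambda)^2\big)}
\le e^{\lambda^2u_{v,q}(z-2\lambda)},\label{below}\\
(1-P_z(v,q))^2&\le e^{-\lambda^2u_{v,q}(z+2\lambda)},\label{above}\\
|P_z(v,q)-1_{\{z<\zeta\}}|&\le\exp\big(C|u_{v,q}(\zeta)|-cT_{v,q}\big),\label{sep}
\end{align}
where $c,C>0$ depend only on $z$ and $\zeta$.
\end{lemma}

\begin{proof}
By the Burke property, $G^z(x)-G^z(v)$, $x\ge v$, are the passage times of a stationary model with corner $v$. Traced backwards from $q$, the maximizing paths of the two models agree until they have left $\{x>v\}$. So we may take $o=v$, and the event is then that the first step is horizontal.

Change the rates on the horizontal boundary from $a_i+s$ to $a_i+t$, and use the Burke property on the right side of the rectangle. With $F=F_{v,q}$ this gives
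\begin{equation}\label{rains}
\EE\, e^{(s-t)G^{s,t}(q)}=\prod_i\frac{a_i+s}{a_i+t}\;\EE\, e^{(s-t)(G^t(q)-G^t(q_1,v_2))}=\frac{F(s)}{F(t)}.
\end{equation}
Now obtain the boundary weights for all $s,t$ by rescaling the same variables. Then $G^{s,t}(q)=\max(H^s,V^t)$, where $H^s$ and $V^t$ are the maxima over paths with a horizontal and a vertical first step, and $H^s$ decreases in $s$. If $H^z>V^z$, then
\[
G^{z-\lambda,z}(q)=H^{z-\lambda}\le G^{z-\lambda,z-2\lambda}(q).
\]
By the Cauchy--Schwarz inequality and \eqref{rains},
\[
P_z(v,q)^2\le\Big(\EE\, e^{\frac\lambda2(G^{z-\lambda,z-2\lambda}(q)-G^{z-\lambda,z}(q))}\Big)^2
\le\frac{F(z-\lambda)^2}{F(z)F(z-2\lambda)}.
\]
This is the quotient in \eqref{below}. Its logarithm equals $\int_{-\lambda}^\lambda(\lambda-|y|)u_{v,q}(z-\lambda+y)\,dy$, and $u_{v,q}$ is decreasing, so \eqref{below} follows. Transposition, which also changes the sign of $z$, gives \eqref{above}. For \eqref{sep}, take $\lambda=|z-\zeta|/4$ in these two bounds and use $-u_{v,q}'(y)\ge2(1+|y|)^{-3}T_{v,q}$.
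\end{proof}

The next lemma is the usual comparison by crossing of paths.

\begin{lemma}\label{comp}
The following inequalities hold whenever both sides are defined.

(i) If $p_1\le p_1'$ and $p_2\ge p_2'$, then $I^p(x)\le I^{p'}(x)$ and $J^p(x)\ge J^{p'}(x)$.

(ii) Let $o\le v$ and $p=v+(1,1)$. If $\pi^z(x-e_1)$ passes below $v$, then $I^p(x)\le I^z(x)$. If $\pi^z(x)$ passes above $v$, then $I^p(x)\ge I^z(x)$. If $\pi^z(x)$ passes below $v$, then $J^p(x)\ge J^z(x)$.
\end{lemma}

\begin{proof}
The paths $\pi(p,x)$ and $\pi(p',x-e_1)$ have a common site. Exchanging their final parts gives the inequality for $I$ in (i).

If $\pi^z(y)$ contains a site $p'>v$ with $p'\le y'$, then $G^z(y')-G^z(y)\ge G(p',y')-G(p',y)$. Let $p'$ be the first site $>v$ on $\pi^z(y)$. It lies in the row of $p$ if the path passes below $v$, and in the column of $p$ otherwise. Taking $\{y,y'\}=\{x,x-e_1\}$ and using (i), we get the inequalities for $I$ in (ii). Those for $J$ follow by transposition.
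\end{proof}

\begin{lemma}\label{indep}
Consider a stationary model with corner $o<(0,0)$ and $q=(L,0)$. For $o_1<k\le m\le0$, let $\Gamma(k,m)$ be the last-passage time in this model from the boundary site $(k,o_2)$ to $(m,0)$. Then the family $\Gamma$ is independent of $(I^z(i,0))_{1\le i\le L}$.
\end{lemma}

\begin{proof}
Fix a row $j>o_2$. Write $I_i=I^z(i,j-1)$, $I'_i=I^z(i,j)$, $w_i=w(i,j)$ and $\tilde w_i=\tilde w(i,j)$. We claim that
\begin{equation}\label{swap}
\max_{k\le r\le m}\Big(\sum_{i=k}^rI_i+\sum_{i=r}^mw_i\Big)
=\max_{k\le r\le m}\Big(\sum_{i=k}^r\tilde w_i+\sum_{i=r}^mI'_i\Big).
\end{equation}
With $d_i=G^z(i,j-1)-G^z(i-1,j)$, \eqref{local} gives $w_i=I_i'-d_i^+$ and $\tilde w_i=I_i-d_i^+$. After subtracting $G^z(m,j)-G^z(k-1,j-1)$, the two expressions to be maximized become $d_r-\sum_{i=r}^md_i^+$ and $d_r-\sum_{i=k}^rd_i^+$. Both have the maximum $\min(0,\max_rd_r)$, which proves the claim.

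Applying \eqref{swap} for $j=o_2+1,\dots,0$ moves the boundary row to the top without changing the passage times from bottom to top. Hence $\Gamma$ is a function of the $\tilde w(i,j)$ and $I^z(i,0)$ with $i\le0$. By the Burke property, these are independent of the increments $J^z(0,j)$ together with all weights in the columns $i\ge1$. The latter variables determine $I^z(i,0)$ for $i\ge1$.
\end{proof}

\begin{lemma}\label{walk}
Assume that $A^+=\infty$ and $s,t>-\inf_{i\ge0}a_i$. Let $\xi_i$, $i\ge1$, and $\eta_i$, $i\ge0$, be independent exponential variables with rates $a_i+s$ and $a_i+t$. Then
\[
\PP[\xi_1+\dots+\xi_k\le\eta_0+\dots+\eta_{k-1}\text{ for all }k\ge1]=\frac{(s-t)^+}{a_0+s}.
\]
\end{lemma}

\begin{proof}
The probability increases with $s$, so it is enough to treat $s>t$. Put $M_L=\max_{1\le k\le L}(\sum_{i=1}^k\xi_i-\sum_{i=1}^{k-1}\eta_i)$. Let $J_{L+1}$ be an independent exponential variable with rate $s-t$, and define $J_i=\xi_i+(J_{i+1}-\eta_i)^+$ for $i=L,\dots,1$. By the fact stated after \eqref{local}, $J_1$ is exponential with rate $s-t$. Moreover,
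\[
J_1=\max\Big(M_L,\;J_{L+1}+\sum_{i=1}^L(\xi_i-\eta_i)\Big).
\]
The mean of the last sum tends to $-\infty$ since $A^+=\infty$, and its variance is at most a constant times the absolute value of the mean. So the sum tends to $-\infty$ in probability, and $M_\infty$ is exponential with rate $s-t$. The event in the lemma is $\{M_\infty\le\eta_0\}$.
\end{proof}

We need one more definition. Suppose that the lower end has type 3, and put $a_*=\inf_{i\le0}a_i$, $b_*=\inf_{j\le0}b_j$. For $-a_*<\zeta<b_*$ and $n\ge1$, let $v_n(\zeta)$ be the rightmost site $v\le0$ in row $-n$ with $u_{v,0}(\zeta)\ge0$. It exists because $A^-=\infty$. Since the terms in \eqref{u} are bounded and $B^-=T^-=\infty$, we have, as $n\to\infty$,
\begin{equation}\label{char}
v_n(\zeta)\to(-\infty,-\infty),\qquad u_{v_n(\zeta),0}(\zeta)=O(1),\qquad T_{v_n(\zeta),0}\to\infty.
\end{equation}

\subsection{Proof of theorem \ref{thm2}}\label{s2}

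We begin with a) and b). The following lemma lets us apply \eqref{below} to geodesics with an arbitrarily distant starting point.

\begin{lemma}\label{column}
Suppose that $a_i\to\infty$ as $i\to\infty$, and choose $i_0\ge0$ so that $a_i>a_{i_0}$ for all $i>i_0$. If $p\le v<q$ and $p_1\le i_0\le v_1$, then $\pi(p,q)$ passes below $v$ with probability at most $P_{-a_{i_0}}(v,q)$.
\end{lemma}

\begin{proof}
Let $z=-a_{i_0}$. The weights $w(i_0,j)$ have rates $b_j-z$, so they can serve as the vertical boundary of a stationary model with corner $(i_0,p_2-1)$. After leaving the bottom row, $\pi^z(q)$ is then a geodesic $\pi(p',q)$ for the original weights, with $p_2'=p_2$ and $p_1'\ge p_1$. Two geodesics to $q$ merge when they meet. Hence, if $\pi(p,q)$ passes below $v$, so does $\pi^z(q)$.
\end{proof}

We may assume that the upper end has type 1 or 2, so that $T^+<\infty$. Define $U$ on $\ZZ^2$ by $U(0)=0$ and $U(q)-U(v)=u_{v,q}(0)$. Choose sites $q_k\to(\infty,\infty)$ such that $U(q_k)$ converges, say to $\theta$. For type 1 any sequence will do. For type 2 every real $\theta$ can be obtained, since $A^+=B^+=\infty$ and the terms of these series tend to zero. Because $T^+<\infty$,
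\begin{equation}\label{bounded}
\sup_k|u_{0,q_k}(\zeta)|<\infty\qquad\text{for each }|\zeta|<1.
\end{equation}

Define paths $\pi_k$ as follows. If the lower end has type 1 or 2, choose $p_k\to(-\infty,-\infty)$ by the same recipe in the reflected model, and let $\pi_k=\pi(p_k,q_k)$. If it has type 3, fix $|z|<1/2$ and let $\pi_k=\pi^z(q_k)$ in the stationary model with corner $(-k,-k)$. Put $z_0=-a_{i_0}$ in the first case and $z_0=z$ in the second. In both cases, for fixed $v$ with $v_1\ge i_0$ and all large $k$,
\begin{equation}\label{dom}
\PP[\pi_k\text{ passes below }v]\le P_{z_0}(v,q_k).
\end{equation}

Let $\kappa_j$ denote the column in which a path steps from row $j$ to row $j+1$, and $\kappa_i'$ the row in which it steps from column $i$ to column $i+1$. We claim that, for each $j$,
\begin{equation}\label{tight}
\lim_{K\to\infty}\limsup_{k\to\infty}\PP[|\kappa_j(\pi_k)|>K]=0.
\end{equation}
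By transposition the same then holds for each $\kappa_i'$.

The inequality $\kappa_j>K$ means that the path passes below $(K,j)$. Suppose first that $A^+<\infty$. For fixed $\lambda$, the denominator in \eqref{below} tends to $1$ as $v_1\to\infty$, uniformly in $q$. The numerator is at most its first factor, which is small when $\lambda$ is large. Hence, for any fixed $z_0<1$,
\begin{equation}\label{genus1}
\lim_{K\to\infty}\ \sup_{q>(K,j)}P_{z_0}((K,j),q)=0\qquad\text{if }A^+<\infty.
\end{equation}

Suppose next that the upper end has type 2, and write $T(v)=\lim_kT_{v,q_k}<\infty$. Let $\lambda\ge1$ and $\zeta=z_0-2\lambda<0$. If $a_i\ge2|\zeta|$ for all $i>v_1$, the mean value theorem gives $u_{v,q}(\zeta)\le u_{v,q}(0)+16|\zeta|T(v)$. So by \eqref{below},
\begin{equation}\label{genus2}
\limsup_{k\to\infty}P_{z_0}(v,q_k)\le\exp\Big(\frac{\lambda^2}2\big(\theta-U(v)+16|\zeta|T(v)\big)\Big).
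\end{equation}
For $\lambda=1$ and $v=(K,j)$ this tends to $0$ as $K\to\infty$, because $U(K,j)\to\infty$. Together with \eqref{dom}, these estimates control the event $\kappa_j>K$.

If the lower end has type 1 or 2, the event $\kappa_j<-K$ is handled by reflection. If it has type 3, use \eqref{above} with $v=(-K,j)$ and $\lambda=1/4$. By \eqref{bounded},
\[
u_{v,q_k}(z+1/2)\ge\sum_{-K<i\le0}(a_i+1)^{-2}-C,
\]
with $C$ independent of $k$ and $K$. The right hand side tends to infinity with $K$, and \eqref{tight} is proved.

Now let $E_1,E_2,\dots$ be conditions on a path, each restricting one of the numbers $\kappa_j,\kappa_i'$, which together confine each of these numbers to a finite set. Assume that
\begin{equation}\label{sum}
\sum_m\limsup_{k\to\infty}\PP[\pi_k\text{ violates }E_m]\le\epsilon.
\end{equation}
By \eqref{tight} such conditions exist for every $\epsilon>0$. The event that infinitely many $\pi_k$ satisfy $E_1,\dots,E_M$ has probability at least $1-\epsilon$, and it decreases with $M$. On the intersection of these events, a diagonal subsequence of the $\pi_k$ converges locally to a path that satisfies all the $E_m$ and meets all rows and columns. Each finite piece of the limit is a piece of $\pi_k$ for arbitrarily large $k$, so it avoids the boundary weights and is a geodesic. Thus
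\begin{equation}\label{exist}
\PP[\text{some proper bigeodesic satisfies all the }E_m]\ge1-\epsilon.
\end{equation}
Hence proper bigeodesics exist almost surely in the cases a) and b).

To prove b) we attach labels to bigeodesics. For every rational $r\in(-1/2,1/2)$ we will choose a deterministic sequence of sites $v^r_l$, $l\ge1$. Up to reflection there are two cases.

Suppose that the upper end has type 2. Choose $v_l^r\to(\infty,\infty)$ with $U(v_l^r)\to r$ and $T(v_l^r)\le l^{-6}$. Say that a path has label $\theta\in(-1/2,1/2)$ if, for each $r\ne\theta$ and all large $l$, it passes above $v_l^r$ when $r>\theta$ and below $v_l^r$ when $r<\theta$. Given $\theta$, take $q_k$ with $U(q_k)\to\theta$. All parameters beyond $v_l^r$ are at least $l^2$, so for large $l$ we can use \eqref{genus2} with $\lambda=l$. Combining it with \eqref{dom}, and transposing when $r<\theta$, we find
\[
\limsup_{k\to\infty}\PP[\pi_k\text{ passes on the wrong side of }v_l^r]\le e^{-|r-\theta|l^2/4}
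\]
for all large $l$.

Otherwise the upper end has type 1 and the lower end has type 3. Let $v_l^r=v_n(r)$, with $n$ so large that $T_{v_n(r),0}\ge l$. Define labels as before, but with above and below interchanged. For a given label, take $z$ equal to it in the definition of $\pi_k$. By \eqref{char} and \eqref{bounded}, $u_{v_l^r,q_k}(r)$ is bounded in $k$ and $l$. So, by \eqref{sep}, the probability of passing on the wrong side of $v_l^r$ is at most $Ce^{-cl}$, where $c,C>0$ do not depend on $k$ or $l$.

In both cases the bounds are summable in $l$. We can therefore add the conditions for $l\ge l_0(r)$ to the list $E_m$ and still satisfy \eqref{sum}. By \eqref{exist}, each fixed number in $(-1/2,1/2)$ is almost surely the label of a proper bigeodesic. The set of pairs consisting of a weight configuration and such a label is the projection of a Borel set, and hence universally measurable. By Fubini's theorem, almost surely almost every number in the interval is such a label. A path has at most one label, so b) is proved.

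The uniqueness in a) rests on the next lemma. Its first statement is a strong form of the triviality of the extended process found in \cite{Jo} for $\alpha>1/2$.

\begin{lemma}\label{frozen}
Let the upper end have type 1, and put $c(q)=\sum_{i=1}^{q_1}a_i^{-1}+\sum_{j=1}^{q_2}b_j^{-1}$. For each $x$, $G(x,q)-c(q)$ converges in probability as $q\to(\infty,\infty)$. Almost surely, $G(x,q)-G(y,q)$ has a finite limit as $q\to(\infty,\infty)$, for all $x$ and $y$.
\end{lemma}

\begin{proof}
The variables $G(x,q)-w(x)$ are the passage times of a model with corner $x$ whose boundary rates are $a_i+b_{x_2}$ and $b_j+a_{x_1}$. The Hellinger affinity of the exponential laws with rates $a+s$ and $a$ is $2\sqrt{a(a+s)}/(2a+s)=1-O(a^{-2})$. By Kakutani's theorem \cite{Ka}, two product measures with equivalent factors are equivalent if the product of the affinities is positive. So the law of this model is equivalent to that of the stationary model with $z=0$.

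In the stationary model, the Burke property along a row and along a column shows that, for $q'\ge q$, the $L^2$-norm of $G^0(q')-c(q')-G^0(q)+c(q)$ is at most
\[
\Big(\sum_{i>q_1}a_i^{-2}\Big)^{1/2}+\Big(\sum_{j>q_2}b_j^{-2}\Big)^{1/2}.
\]
Thus $G^0(q)-c(q)$ converges in probability. This property is preserved by an equivalent change of measure, which gives the first statement.

It follows that $\Delta(q)=G(x,q)-G(x+e_1,q)$ converges in probability to some $\Delta$. By the reflected form of lemma \ref{comp}(i), $\Delta(q)$ decreases in $q_1$ and increases in $q_2$. Hence
\[
\Delta(\infty,n)\le\Delta(q)\le\Delta(n,\infty)\qquad\text{for }q\ge(n,n).
\]
Both bounds are monotone in $n$ and tend to $\Delta$ in probability, so they do so almost surely. The same argument applies with $e_2$ in place of $e_1$.
\end{proof}

Let both ends have type 1, and let $x\ne y$ lie on the same antidiagonal. By lemma \ref{frozen} and its reflection,
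\[
[G(p,x)+G(x,q)-w(x)]-[G(p,y)+G(y,q)-w(y)]
\]
almost surely has a limit $D$ as $p\to(-\infty,-\infty)$ and $q\to(\infty,\infty)$. This limit equals $w(x)-w(y)$ plus a function of the weights off the antidiagonal, so $D\ne0$ almost surely. A proper bigeodesic through $x$ forces $D\ge0$, and one through $y$ forces $D\le0$. Therefore all proper bigeodesics meet each antidiagonal at the same site, and a) is proved.

We turn to c), and first consider a mixed end. By symmetry, assume that $A^-=\infty$ and $B^-<\infty$. Let $j_0\le0$ minimize $b_j$ over $j\le0$, and let $x$ be a site in row $j_0$. By lemma \ref{comp}(i),
\[
J_m=\inf_nJ^{(-m,-n)}(x)=\lim_{n\to\infty}J^{(-m,-n)}(x)
\]
increases with $m$. Take $0<z<z+2\lambda<b_{j_0}$. As $v_1\to-\infty$ we have $u_{v,x}(z+2\lambda)\to\infty$, uniformly in $v_2$. So \eqref{above} and lemma \ref{comp}(ii) give
\[
\lim_{m\to\infty}\PP[J_m<M]\le\PP[J^z(x)<M]\le(b_{j_0}-z)M.
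\]
Letting $z\uparrow b_{j_0}$, we see that $J_m\to\infty$ almost surely. But a proper bigeodesic steps from $x-e_2$ to $x$ for some such $x$, and then $J^p(x)=w(x)$ for all earlier sites $p$ on it. Since $p_1\to-\infty$ along the path, this is impossible.

From now on both ends have type 3. Write
\[
X_i^p=I^p(i,0),\qquad Y_i^q=G((i,1),q)-G((i+1,1),q).
\]
The reflection $\rho$ exchanges $X_i$ and $Y_{-i}$. Suppose that $\pi(p,q)$ steps from $(0,0)$ to $(0,1)$. Compare it with the paths that make this step in column $k$ or $-k$. If $q_1\ge L$ and $p_1\le-L$, respectively, we get
\begin{align}
X_1^p+\dots+X_k^p&\le Y_0^q+\dots+Y_{k-1}^q,&&1\le k\le L,\label{right}\\
Y_{-1}^q+\dots+Y_{-k}^q&\le X_0^p+\dots+X_{-k+1}^p,&&1\le k\le L.\label{left}
\end{align}

Fix $0<\delta<1/12$, and let $N$ be the largest integer with $(N+1)\delta<b_*$. Given $n$ and $K$, put $v^l=v_n(l\delta)$ for $-4\le l\le N$, and also $v^{-5}=(0,-n)$ and $v^{N+1}=(-K,-n)$. The sets
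\[
S_l=\{(i,1-n)\,;\,v_1^{l+1}<i\le v_1^l\},\qquad-5\le l\le N,
\]
cover the sites $(i,1-n)$ with $-K<i\le0$.

\begin{lemma}\label{cells}
Fix $L\ge1$ and $\epsilon>0$. If $n$ is large enough, the following holds for all $K$ and $l$. From the weights in the rows $j\le0$ and auxiliary randomness we can construct independent exponential variables $\xi_i$, $-L<i\le L$, with rates $a_i+(l+3)\delta$ for $i\ge1$ and $a_i+(l-1)\delta$ for $i\le0$, such that, with probability at least $1-\epsilon$, every $p\in S_l$ satisfies
\begin{align*}
X_i^p&\ge\xi_i\qquad\text{for }1\le i\le L,\\
X_i^p&\le\xi_i\qquad\text{for }-L<i\le0,\text{ provided that }l\ne-5.
\end{align*}
\end{lemma}

\begin{proof}
Assume that $S_l$ is not empty. Consider the stationary model with corner $o=v^{l+1}$ and a parameter $z'\le(l+3)\delta$. We choose $z'$ so that, with probability at least $1-\epsilon/3$, all the paths $\pi^{z'}(i,0)$, $1\le i\le L$, pass above $o$.

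If $l<N$, then $z'=(l+2)\delta$ has this property for large $n$, by \eqref{sep} and \eqref{char}. If $l=N$, note that $\beta_n=\min_{-n<j\le0}b_j$ is at most $(N+3)\delta$ for large $n$. As $z'\uparrow\beta_n$ with $n$ and $K$ fixed, one of the vertical boundary weights tends to infinity in probability, while the weights of the paths with a horizontal first step stay tight. So we can take $z'>N\delta$ close to $\beta_n$.

On this event, lemma \ref{comp} gives $X_i^p\ge I^{z'}(i,0)$ for $p\in S_l$ and $1\le i\le L$. We obtain $\xi_i$, $i\ge1$, by multiplying $I^{z'}(i,0)$ by a constant $\le1$. This settles the case $l=-5$.

For $l\ge-4$ let $z=(l-1)\delta<z'$, and build a second stationary model, with corner $o-e_2$ and parameter $z$. In row $-n$ it uses the horizontal boundary weights of the first model, which amounts to replacing $b_{-n}$ by $z'$. Its own boundary weights are new. By \eqref{sep} and \eqref{char}, for large $n$ all the paths $\pi^z(i,0)$, $-L\le i\le0$, pass below $v^l$ with probability at least $1-\epsilon/3$. On that event lemma \ref{comp} gives $X_i^p\le I^z(i,0)$ for $p\in S_l$ and $-L<i\le0$.

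On the same event, these increments $I^z(i,0)$ agree with the increments $\hat I_i$ obtained by maximizing only over paths that pass below $o$. The vector $\hat I$ is a function of the new boundary weights and of the passage times $\Gamma$ of the first model. By lemma \ref{indep} it is independent of $(\xi_i)_{i\ge1}$. Its law is within $\epsilon/3$ of the required product law in total variation. By a maximal coupling, using independent randomness, we get $(\xi_i)_{i\le0}$ with exactly this law, independent of $(\xi_i)_{i\ge1}$, and equal to $\hat I$ with probability at least $1-\epsilon/3$.
\end{proof}

Let $y_m\to(-\infty,-\infty)$ be sites with $u_{y_m,0}(0)$ bounded. Let $\Omega_m$ be the event that some proper bigeodesic steps from $(0,0)$ to $(0,1)$ and passes above $y_m$. We will show that
\begin{equation}\label{claim}
\lim_{m\to\infty}\PP[\Omega_m]=0.
\end{equation}

Let $-n$ be the row of $y_m$. Since $T_{y_m,0}\to\infty$, we have $u_{y_m,0}(-\delta)\to\infty$, so $y_m$ lies weakly to the left of $v^{-1}$ for large $m$. Take a bigeodesic as in $\Omega_m$. Let $p$ be its first site in row $1-n$, and $q$ its last site in row $n$. If $K$ is large enough, then $p\in S_l$ for some $l\ge-1$, and $\rho(q)\in S'_{l'}$ for some $l'\ge-5$. Here $S'_{l'}$ denotes the corresponding set in the reflected model.

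For each pair $(l,l')$ apply lemma \ref{cells} to both half-planes, with independent auxiliary randomness. Outside an event of probability $2\epsilon$, the inequalities \eqref{right} and \eqref{left} imply the same inequalities for the exponential variables of the lemma. When $l'=-5$ we use only \eqref{left}. The two resulting systems involve disjoint sets of independent variables. By lemma \ref{walk} and its reflection, the limits of their probabilities as $L\to\infty$ are at most
\[
2(l-l'+4)^+\delta\qquad\text{and}\qquad2(l'-l+4)^+\delta
\]
respectively. The second number vanishes when $l'=-5$. The product vanishes unless $|l-l'|\le3$, and it is always at most $64\delta^2$.

The number of pairs $(l,l')$ does not depend on $K$, $m$, $\epsilon$ or $L$, and $l$ takes at most $2b_0/\delta$ values. Sum over the pairs, and let $K\to\infty$, $m\to\infty$, $\epsilon\to0$ and $L\to\infty$, in this order. We obtain
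\[
\limsup_{m\to\infty}\PP[\Omega_m]\le\frac{2b_0}\delta\cdot7\cdot64\delta^2.
\]
Since $\delta$ is arbitrary, \eqref{claim} follows.

Finally, fix a vertical edge and a horizontal edge, and take $y_m=v_m(0)$. A proper bigeodesic that contains both edges passes either above or below $y_m$. The hypothesis on $y_m$ is preserved by translation and by transposition, so by \eqref{claim} the probabilities of both alternatives tend to zero. There are only countably many pairs of edges, and c) is proved.

\subsection{Proof of theorem \ref{thm1}}\label{s3}

Suppose first that one of the six series converges. If $A^\pm=B^\pm=\infty$, then theorem \ref{thm2} b) applies. Otherwise we may assume by symmetry that $A^+<\infty$. Put $q_k=(k,1)$. If $A^-<\infty$, let $\pi_k=\pi((-k,0),q_k)$. If $A^-=\infty$, let $\pi_k=\pi^0(q_k)$ in the stationary model with corner $(-k,-k)$.

In both cases \eqref{tight} holds for $j=0$. The event $\kappa_0>K$ is controlled by lemma \ref{column} and \eqref{genus1}. If $A^-<\infty$, the event $\kappa_0<-K$ is handled by reflection. If $A^-=\infty$, we use \eqref{above} with $\lambda=1/4$ and
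\[
u_{(-K,0),q_k}(1/2)\ge\sum_{-K<i\le0}(a_i+1)^{-2}-4.
\]
Hence, almost surely, infinitely many $\pi_k$ step into row $1$ in the same column and then follow that row. A subsequence of them converges locally to a bigeodesic with both vertical and horizontal steps.

Now suppose that all six series diverge. By theorem \ref{thm2} c) there is no proper bigeodesic. A bigeodesic that is not proper is eventually straight in one of its two directions. By symmetry it is therefore enough to exclude a bigeodesic $\pi$ that ends with
\[
(-1,0),\ (0,0),\ (0,1),\ (0,2),\ \dots
\]

If $l<0$ and $a_l\le a_0$, then almost surely
\[
\limsup_{n\to\infty}\sum_{j=1}^n\big(w(l,j)-w(0,j)\big)=\infty.
\]
For $a_l=a_0$ this follows from $B^+=\infty$, the central limit theorem and the zero-one law. Decreasing $a_l$ only increases the sums stochastically. So $\pi$ cannot visit such a column, since it would do better by staying there up to a suitable height. Thus $a_l>a_0$ for every column $l<0$ that $\pi$ visits. If $\pi$ began with a vertical half-line in a column $l<0$, the reflected argument would give $a_l<a_0$. Hence $\pi$ visits all columns $l<0$, and we may assume that $a_l>a_0$ for all $l<0$. In particular $a_*=a_0$.

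Fix $L\ge1$ and $0<\delta<1/3$, and put
\[
z=-a_0+\delta,\qquad z'=-a_0+3\delta,\qquad v=v_n(-a_0+2\delta),\qquad q=(0,n).
\]
Let $p^*=v+(1,1)$. By \eqref{sep}, \eqref{char} and lemma \ref{comp}(ii), applied to stationary models with corner $v$,
\begin{equation}\label{last1}
X_i^{p^*}\le I^z(i,0)\quad\text{for }-L<i\le0,\qquad X_0^{p^*}\ge I^{z'}(0,0),
\end{equation}
with probability tending to one as $n\to\infty$.

Next consider, in the reflected model, the stationary model with corner $(-1,-n)$ and parameter $z$. Since $B^+=\infty$, \eqref{below} with $\lambda=\delta/4$ shows that its paths to $(i,0)$, $1\le i\le L$, pass above the corner with probability tending to one. On that event lemma \ref{comp}(ii) gives
\begin{equation}\label{last2}
Y_{-i}^q\ge\xi_i,\qquad1\le i\le L.
\end{equation}
Here the $\xi_i$ are independent exponential variables with rates $a_{-i}+z$, and they are independent of the variables in \eqref{last1}.

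Assume that \eqref{last1} and \eqref{last2} hold, and let $p$ be the first site $>v$ on $\pi$. It lies in the column or in the row of $p^*$.

In the first case $X_i^p\le X_i^{p^*}$ by lemma \ref{comp}(i). Then \eqref{left} holds with $\xi_i$ in place of $Y_{-i}^q$ and $I^z(i,0)$ in place of $X_i^p$. By the reflected form of lemma \ref{walk} with $s=t=z$, the probability of this tends to zero as $L\to\infty$.

In the second case, since $\pi$ enters $(0,0)$ from the left,
\[
w(0,0)=X_0^p\ge X_0^{p^*}\ge I^{z'}(0,0).
\]
The last variable is exponential with rate $3\delta$, so this event has probability at most $3\sqrt\delta+\PP[w(0,0)>\delta^{-1/2}]$.

Letting $n\to\infty$, then $L\to\infty$ and then $\delta\to0$, we conclude that almost surely there is no such $\pi$. Theorem \ref{thm1} is proved.

\end{document}
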